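\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Gap}{\textnormal{\textsc{Gap Diameter}}}

\title{Approximating the Diameter of a Permutation Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lohrey and Thumm (2026) proved that computing the exact diameter of a permutation group with respect to given generators is \PSPACE-hard. We prove that it is \PSPACE-hard even to approximate the diameter within a factor $d^c$, where $d$ is the degree and $c>0$ is a constant. This holds for solvable groups with five generators and derived length at most four. For symmetric generating sets, we prove \PSPACE-hardness within a constant factor greater than one. The first result is optimal up to the value of~$c$ unless $\NP=\PSPACE$: for solvable groups of bounded derived length, approximation within a larger polynomial factor is in \NP. For arbitrary permutation groups, approximation within a quasipolynomial factor is in \NP.
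\end{abstract}

\section{Introduction}

Membership in a permutation group can be decided in polynomial time~\cite{Ser03}. It is much harder to decide how many generators are needed to express the members. In this paper, we ask how much of this difficulty remains if a rough estimate is enough.

\subsection{Approximating the Diameter}

Let $\Sigma$ generate a finite group $G$. We write $\ell(g,\Sigma)$ for the length of a shortest word over $\Sigma$ with value $g$, and $\diam(G,\Sigma)$ for the maximum of these lengths. As in~\cite{LT26}, inverses are available only if they belong to $\Sigma$. Undirected Cayley graphs, and thus puzzles with reversible moves, correspond to \emph{symmetric} sets $\Sigma=\Sigma^{-1}$. For a function $\alpha\ge1$, we consider the promise problem $\alpha$-\Gap.
\begin{quote}
\textbf{Input:} A set $\Sigma\subseteq\Sym(d)$ and a binary-encoded number $k$.\\
\textbf{Positive instances:} $\diam(\langle\Sigma\rangle,\Sigma)\le k$.\\
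\textbf{Negative instances:} $\diam(\langle\Sigma\rangle,\Sigma)>\alpha(d)\,k$.
\end{quote}
The case $\alpha=1$ is the problem \textsc{Binary Diameter}, which belongs to \PSPACE~\cite{LR23}.

\subsection{Previous Work}

Even and Goldreich~\cite{EG81} proved that lengths and diameters are \NP-hard to compute, and Jerrum~\cite{Jer85} proved \PSPACE-hardness for lengths. Lohrey and Rosowski~\cite{LR23} conjectured that \textsc{Binary Diameter} is \PSPACE-complete. Lohrey and Thumm~\cite{LT26} proved this, already for symmetric generating sets of solvable groups of derived length at most three. Their reduction separates diameter at most $m$ from diameter at least $m+1$, for an exponentially large $m$. It is therefore consistent with the diameter being much easier to compute up to a polynomially small relative error.

Approximation has been studied for elementary abelian $2$-groups, where the diameter is the covering radius of a linear code. Guruswami, Micciancio, and Regev~\cite{GMR05} showed that this case is $\Pi_2^{\mathsf P}$-hard for some constant factor and \NP-hard for every constant factor, whereas a logarithmic factor can be achieved in polynomial time.

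\subsection{Our Results}

Our main result is that \PSPACE-hardness survives a polynomial error.

\begin{theorem}[Polynomial Gap]\label{thm:poly}
There is a constant $c>0$ such that $d^c$-\Gap\ is \PSPACE-complete, even for solvable groups of derived length at most four given by five generators.
\end{theorem}

In particular, the number of generators can be bounded, a question raised for the exact problem in~\cite{LT26}. The generating sets in Theorem~\ref{thm:poly} are not symmetric. For symmetric sets, we obtain a constant gap in the same class of groups as in~\cite{LT26}.

\begin{theorem}[Symmetric Generating Sets]\label{thm:sym}
There is a constant $\eps>0$ such that $(1+\eps)$-\Gap\ is \PSPACE-complete for symmetric generating sets of solvable groups of derived length at most three.
\end{theorem}

Both reductions also compute an element that is long in negative instances. Hence both theorems hold for the length of a given element as well. Our third result limits how large the gap can become.

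\begin{theorem}[Upper Bounds]\label{thm:np}
There is a constant $C$ such that $\alpha$-\Gap\ belongs to \NP
\begin{enumerate}
\item[(a)] for $\alpha(d)=d^{Ct}$, if restricted to solvable groups of derived length at most $t\ge1$, and
\item[(b)] for $\alpha(d)=\exp(C\log^7d)$, without any restriction on the groups.
\end{enumerate}
\end{theorem}

Thus, for every fixed derived length $t\ge4$, the complexity falls from \PSPACE\ to \NP\ between two polynomial factors.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Instances & \PSPACE-complete & in \NP\\
\midrule
symmetric, derived length $\le3$ & $1+\eps$ & $d^{O(1)}$\\
five generators, derived length $\le4$ & $d^c$ & $d^{O(1)}$\\
arbitrary & $d^c$ & $\exp(O(\log^7d))$\\
\bottomrule
\end{tabular}
\caption{Approximation factors and the resulting complexity of \Gap.}
\end{table}

\subsection{Technical Overview}

\subsubsection*{From Automata to Groups}
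Both reductions let many small automata read the same word and collect \emph{rewards} and \emph{penalties}. We build a group that records the rewards, sorted by the accumulated penalty modulo many primes. If a run is penalized again and again, its rewards are spread almost evenly over the residues and cancel. The diameter is therefore governed by the rate at which rewards can be collected without penalties.

\subsubsection*{The Two Gaps}
For Theorem~\ref{thm:poly}, the automata check fingerprints of a computation, and an error is penalized in almost all of them. Without inverses, even one penalty in exponentially many steps suffices for cancellation.

With inverses, rare penalties can be undone cheaply, so that a constant fraction of the checks must fail. For Theorem~\ref{thm:sym}, we therefore simulate an interactive proof. A clock enumerates the coin tosses, and each answer of the prover is stored in a counter that moves too slowly to react to later coins.

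\subsubsection*{Short Certificates}
We show that every group element is a product of few powers $u^e$, where $u$ is short and $e$ is at most the diameter. Otherwise, the group acts on a torus in such a way that the generators move some point too slowly to reach its whole orbit in time.

\subsection{Further Related Work}

Recording errors in a counter, and the extra cyclic factor that we use to make a generating set symmetric, are adapted from~\cite{LT26}. The use of many small primes goes back to~\cite{Jer85}. Condon, Feigenbaum, Lund, and Shor~\cite{CFLS97} derived \PSPACE-hardness of other approximation problems from games against a random opponent. Lemma~\ref{lem:gadget} combines the quadratic consistency test of~\cite{ALMSS98} with an encoding in the style of~\cite{ABSS97}.

Our upper bounds use the cubes of Babai and Szemer\'edi~\cite{BSz84}, and Milnor's argument for finding short generators as employed in~\cite{EMST26}. A connection between large diameter and tori appears, for groups of almost polynomial diameter in their order, in~\cite{BT16}. The parameterized diameter problem is treated in~\cite{Loh26}.

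\subsection{Organization}

Section~\ref{sec:group} contains the construction common to both reductions. Theorems~\ref{thm:poly}, \ref{thm:sym}, and~\ref{thm:np} are proved in Sections~\ref{sec:poly}, \ref{sec:sym}, and~\ref{sec:np}, respectively.

\section{Preliminaries}\label{sec:prel}

We write $\Z_n=\Z/n\Z$ and $\Sigma^\pm=\Sigma\cup\Sigma^{-1}$. Intervals consist of integers, and permutations act on the right. The function $\delta$ takes the value $1$ at zero and $0$ elsewhere. Hardness refers to polynomial-time many-one reductions, whose inputs we may assume to be sufficiently long. A promise problem is in \NP\ if some \NP\ language contains all positive instances and no negative ones.

\paragraph{Primes.}
For fixed $\eta>0$, the prime number theorem shows that $[P,(1+\eta)P]$ contains at least $\sqrt P$ primes if $P$ is large. All primes chosen below are therefore of polynomial size.

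\paragraph{Circuits.}
Bits $a,b,z$ satisfy $z=\neg(a\wedge b)$ if and only if $a+b+2z-s=2$ for some bit $s$. Hence the evaluations of a Boolean circuit correspond to the $0/1$-solutions of a system of integer linear equations that is computable in polynomial time.

\paragraph{Fingerprints.}
For $v\in\Z^k$, let $[v]_B=\sum_i v_iB^{i-1}$. If $v\ne0$ and all $|v_i|<B$, then $0<|[v]_B|<B^k$. In this case, $[v]_B$ has at most $k\log_2B$ prime divisors.

\section{From Automata to Groups}\label{sec:group}

Fix a constant $\eta\le1/10$ such that $1/\eta$ is a positive integer. A \emph{system} consists of an alphabet $\Theta$, a unary number $K\ge1$, a binary number $N\ge1$, and $R$ explicitly given automata of the following form.

The $j$-th automaton has state set $X_j=\Z_{n_0r_j}$, where $n_0,r_1,\dots,r_R$ are pairwise coprime. We require $|X_j|\le(1+\eta)\xi$ for all $j$, where $\xi=\min_j|X_j|$. Let $X$ be the disjoint union of the $X_j$. Every letter $a$ permutes each $X_j$, and at every state $x$ it has a \emph{penalty} $c(x,a)\in\{0,1\}$ and a \emph{reward} $w(x,a)\in[0,K]$. A tuple $(x_j)\in\prod_jX_j$ is \emph{aligned} if its entries agree modulo $n_0$.

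\subsection{The Construction}

We extend $\Theta$ to an alphabet $\Sigma$ by three letters.
\begin{center}
\begin{tabular}{cccc}
\toprule
Letter & Image of $x$ & Penalty & Reward\\
\midrule
$\tau$ & $x+1$ & $1$ & $0$\\
$\sigma$ & $x$ & $1+\delta(x)$ & $0$\\
$\kappa$ & $x$ & $0$ & $\delta(x)$\\
\bottomrule
\end{tabular}
\end{center}

A word over $\Sigma^\pm$ has one \emph{run} from each $x\in X$, starting at \emph{level} $0$. A letter $a\in\Sigma$ takes the run from state $x'$ and level $k$ to state $x'a$ and level $k+c(x',a)$. It \emph{collects} the reward $w(x',a)$ at the pair $(x,k)$. The inverse letter performs this step backwards and \emph{withdraws} the same reward at the same pair.

Let $\theta=\eta/(K|X|)$, and choose a polynomially bounded integer $\mu$ with
\begin{equation}\label{eq:mu}
5|X|\exp(-2\mu\theta^2\eta^2)\le\eta/N.
\end{equation}
Choose $P\ge4K|X|/\eta$ and disjoint sets $\mathcal P_1,\dots,\mathcal P_R$, each consisting of $\mu$ primes in $[P,(1+\eta)P]$. Let $\Pi$ be the product of all these primes. A \emph{fibre} is a set $\{x\}\times\Z_p$ with $x\in X_j$ and $p\in\mathcal P_j$. Let $\Omega$ be the disjoint union of all fibres.

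We call a number \emph{small} if it is at most a fixed power of $\Gamma=KN\cdot|\Omega|!$. For example, $\Pi$ is small. Let $Q$ be the first product of initial primes that exceeds $\Gamma^{C_0}$, for a sufficiently large constant $C_0$ depending only on $\eta$. Put
\[
U=\xi PQ/2.
\]
The letters act on $\Omega\times\Z_Q$ by
\[
(x,z,y)\,a=\bigl(xa,\ z+c(x,a),\ y+w(x,a)(\delta(z)-\delta(z-1))\bigr).
\]
Let $G$ be the group they generate. It acts faithfully on the union of the sets $\Omega\times\Z_q$ for the primes $q\mid Q$. Since $\log Q$ is polynomial, this action can be computed in polynomial time. The group $G$ arises from the group induced on $X$ by two extensions with abelian kernels, so its derived length is larger by at most two.

The \emph{profile} of a word assigns to each fibre $\{x\}\times\Z_p$ a function $f_{x,p}\colon\Z_p\to\Z$. Here $f_{x,p}(z)$ is the net reward at all pairs $(x,k)$ with $k\equiv z\pmod p$. The word adds $f_{x,p}(-z)-f_{x,p}(1-z)$ to the last coordinate of $(x,z,y)$.

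Call two profiles \emph{equivalent} if their difference is constant modulo $Q$ on every fibre. Two words then have the same value in $G$ if and only if they act equally on $\Omega$ and have equivalent profiles. For words that fix $\Omega$ pointwise, concatenation adds profiles.

\subsection{Short Words}

A \emph{selection} consists of an aligned tuple $(x_j)$ and one point in each fibre $\{x_j\}\times\Z_p$. We regard its indicator function as a profile.

\begin{lemma}\label{lem:gauge}
The group $\langle\tau,\sigma\rangle$ contains every independent rotation of the fibres and is transitive on selections. Its elements are represented by words of small length with zero profile.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\langle\tau\rangle$ is transitive on aligned tuples, and some $\tau^e$ fixes $X$ and rotates every fibre by $-1$. Then $\sigma\tau^e$ rotates exactly the fibres over the zero states, each by one step. These fibres have distinct prime sizes, so suitable powers rotate them separately. Conjugation by powers of $\tau$ gives the rotations of all other fibres. The last claim holds because $\tau$ and $\sigma$ have no rewards and generate a group of order at most $|\Omega|!$.
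\end{proof}

\begin{proposition}\label{pro:upper}
Every profile is equivalent to that of a word fixing $\Omega$ pointwise.

Suppose moreover that there are a word $u\in\Theta^*$ with $|u|\le N$ and an aligned tuple $(x_j)$ such that each run of $u$ from $x_j$ returns to $x_j$, has no penalty, and has total reward $W\ge1$. Then, with $\rho=W/|u|$,
\[
\diam(G,\Sigma)\le(1+3\eta)U/\rho.
\]
\end{proposition}

\begin{proof}
We first decompose profiles. Consider a profile supported on the fibres over one aligned tuple. On each such fibre, add a constant and reduce the values to $[0,Q-1]$. By averaging over the constant, we can make their sum at most $pQ/2$.

By the Chinese remainder theorem, there is an integer $Y\le(1+\eta)PQ/2+\Pi$ that is at least each of these sums and congruent to each of them modulo the respective $p$. Adding nonnegative constants makes all sums equal to $Y$. The resulting profile is a sum of $Y$ indicators of selections.

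The set $X$ is covered by at most $(1+\eta)\xi$ aligned tuples. Hence every profile is equivalent to a combination $\sum_sk_s\mathbf1_s$ of selections with integers $k_s\ge0$ and
\begin{equation}\label{eq:total}
\sum_sk_s\le(1+\eta)^2U+2\xi\Pi.
\end{equation}
The profile of $\kappa$ is the indicator of a selection. By Lemma~\ref{lem:gauge}, its conjugates yield all $\mathbf1_s$. This proves the first claim.

For the second claim, choose a small $o\ge1$ such that $u^o$ fixes $\Omega$ pointwise. Let $v\in\langle\tau,\sigma\rangle$ fix the fibres over $(x_j)$ pointwise and rotate all others by one step. Then
\[
\prod_{e=0}^{\Pi-1}v^e\,u^{ok}\,v^{-e}
\]
has constant profile on all other fibres. Its profile is thus equivalent to $k\,\Pi oW\,\mathbf1_s$ for a selection $s$. By conjugation we can obtain any selection, and a remainder below $\Pi oW$ is supplied by a conjugate of a power of $\kappa$.

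Consequently, each $k_s\mathbf1_s$ is realized by a word over $\Sigma$ of length at most $k_s/\rho$ plus a small number. The number of selections is small, and every permutation of $\Omega$ induced by $G$ is induced by a word of small length. Now~\eqref{eq:total} gives $\diam(G,\Sigma)\le(1+\eta)^2U/\rho$ up to a small error. As $1/N\le\rho\le K$, the claim follows from the choice of $Q$.
\end{proof}

\subsection{A Long Element}

Let $g\in G$ be the element that fixes $\Omega$ pointwise and has the profile $z\mapsto z\lfloor Q/p\rfloor$, $z\in[0,p-1]$, on every fibre. It can be computed in polynomial time. A word for $g$ has to collect much of its reward at very few levels.

\begin{proposition}\label{pro:lower}
Consider a word of length $L$ over $\Sigma^\pm$ with value $g$ or $g^{-1}$, and let $W^-$ be the total reward withdrawn in all its runs. There is a set $E\subseteq X\times\Z$ with $|E|\le\eta L/N$ such that the total reward collected at pairs in $E$ is at least
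\[
(1-3\eta)RU-\eta L-W^-/\eta.
\]
\end{proposition}

\begin{proof}
On every fibre, any two values of the profile $f_{x,p}$ differ by at least $\lfloor Q/p\rfloor$. In particular, $LK\ge\lfloor Q/p\rfloor$, and so $L>\Pi$.

Let $e=\lceil\eta p\rceil$. Define $\varphi_{x,p}\colon\Z_p\to\R$ to be $1-p/e$ at the $e$ points where $f_{x,p}$ is smallest, and $1$ elsewhere. This function has mean zero and values between $1-1/\eta$ and $1$. Subtracting from $f_{x,p}$ its $e$-th smallest value, and using $p\ge4/\eta$, we see that
\[
\sum_z\varphi_{x,p}(z)f_{x,p}(z)\ge\sum_{i=1}^{p-e}i\lfloor Q/p\rfloor\ge(1-3\eta)PQ/2.
\]
For $x\in X_j$, let $\Phi(x,k)$ be the average of $\varphi_{x,p}(k\bmod p)$ over $p\in\mathcal P_j$. Since $|X|\ge R\xi$, the net reward of all runs, weighted by $\Phi$, is at least $(1-3\eta)RU$.

All levels lie in $[-2L,2L]$. Let $E$ consist of the pairs $(x,k)$ in this range with $\Phi(x,k)>\theta$. If $k$ is uniform in an interval of $\Pi$ integers, its residues modulo the primes $p$ are independent. Hoeffding's inequality and~\eqref{eq:mu} therefore give
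\[
|E|\le|X|(4L+1+\Pi)\exp(-2\mu\theta^2\eta^2)\le\eta L/N.
\]
Rewards collected outside $E$ contribute at most $\theta K|X|L=\eta L$ to the weighted sum, and withdrawals contribute at most $W^-/\eta$. The claim follows from $\Phi\le1$.
\end{proof}

\section{A Polynomial Gap}\label{sec:poly}

In this section, we prove Theorem~\ref{thm:poly}. We take $\eta=1/10$ and reduce from the following problem.

\begin{lemma}\label{lem:cycle}
Given $\mathbf a,\mathbf b\in\Z^n$ and $e\in\Z$ in binary, consider the digraph on $\{0,1\}^n$ with an edge from $x$ to $y$ if $\mathbf a\cdot x+\mathbf b\cdot y=e$. It is \PSPACE-hard to decide whether this digraph has a directed cycle.
\end{lemma}

\begin{proof}
Take a deterministic polynomial-space machine that, on the given input, halts within $2^m$ steps and then repeats its final configuration. We define a partial map on pairs of a configuration and a number $t\in[0,2^m]$. For $t<2^m$, it performs one step and increments $t$. For $t=2^m$, it is defined only on accepting configurations, and returns the initial configuration with $t=0$. This map has a periodic point if and only if the machine accepts.

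Take a circuit for the map. Linear equations express that $x$ is an evaluation of this circuit at an argument where the map is defined, and that the output in $x$ equals the input in $y$. The resulting digraph has a cycle if and only if the map has a periodic point. Applying $[\,\cdot\,]_B$ for a large $B$ combines the equations into one.
\end{proof}

\subsection{The Automata}

Fix such an instance, of bit size $\lambda$. Let
\[
N=4n2^n,\qquad B=2n\lambda,\qquad R=K=5(B+2)\lambda.
\]
Choose $2R$ distinct primes $q_j,q_j'>2n$ that lie within a factor $1.04$ of each other. Let $n_0=2n$ and $r_j=q_jq_j'$, so that $X_j=\Z_{2n}\times\Z_{q_j}\times\Z_{q_j'}$. We call the first coordinate the \emph{position} and the other two the \emph{accumulators}.

Choose functions $f_i\colon\{0,1\}\to\Z$, for $i\in\Z_{2n}$, such that $\sum_{i=0}^{2n-1}f_i(v_i)=\mathbf a\cdot x+\mathbf b\cdot y-e$ whenever $v_0\cdots v_{2n-1}$ is the concatenation of $x$ and $y$. The letters $a\in\Theta=\{0,1\}$ act by
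\[
(i,s,s')\,a=(i+1,\ s+f_i(a),\ s'+f_{i+n}(a)).
\]
The reward is always $K$. The penalty is $1$ if $i=0$ and $s\ne0$, or if $i=n$ and $s'\ne0$. It is $0$ otherwise. Thus the word is read in blocks of $n$ bits, and the two accumulators take turns checking that consecutive blocks form an edge.

\begin{lemma}\label{lem:few}
If the digraph is acyclic, then every word in $\Theta^N$ has at most $B$ runs without penalty, counted over all automata.
\end{lemma}

\begin{proof}
Fix the initial position. The word contains $2^n+1$ consecutive blocks such that an accumulator is checked at each of their boundaries. Since the digraph is acyclic, two consecutive blocks do not form an edge.

In a run without penalty, one accumulator is zero before and after these two blocks. Hence $q_j$ or $q_j'$ divides a fixed nonzero integer of absolute value at most $2^\lambda$. This holds for at most $\lambda$ indices $j$. For each $j$, the checks determine the initial values of both accumulators. Summing over the $2n$ initial positions proves the lemma.
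\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

Apply Section~\ref{sec:group} to this system, and let $k=\lceil2U/R\rceil\le3U/R$. There are five generators. The group induced on $X$ is metabelian, so $G$ has derived length at most four.

Suppose that the digraph has a cycle. It then has a closed walk with an even number of vertices, at most $2^{n+1}$. Let $u$ be their concatenation and let $x$ be the last of them. In every automaton, the run of $u$ from $(0,0,\sum_{i<n}f_i(x_{i+1}))$ returns to its start without penalty. Proposition~\ref{pro:upper} with $\rho=R$ yields $\diam(G,\Sigma)\le k$.

Now suppose that the digraph is acyclic. Take a word over $\Sigma$ of length $L$ for $g$, and let $E$ be given by Proposition~\ref{pro:lower}. The letters $\kappa$ collect at most $RL$ in total. They change neither states nor levels, and we ignore them from now on.

Levels never decrease, and $\tau$ and $\sigma$ are always penalized. The letters read by the run from $x$ at a fixed level are therefore consecutive. Except for the first $N$, each of them is preceded by $N$ letters from $\Theta$ on which this run has no penalty. Distinct runs are always in distinct states, so by Lemma~\ref{lem:few} this happens for at most $B$ runs at any time. It follows that
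\[
0.7\,RU-0.1\,L\le RL+R(N|E|+BL)\le R(B+1.1)L.
\]
Hence $L\ge0.7\,U/(B+2)>\lambda k$. The degree $d$ is polynomial in $\lambda$, so $\lambda\ge d^c$ for a constant $c>0$.\qed

\section{Symmetric Generating Sets}\label{sec:sym}

In this section, we prove Theorem~\ref{thm:sym}. Fix a \PSPACE-complete language and an input of length $\lambda$. We use the constants
\[
\gamma=10^{-7},\qquad\eta=10^{-10},\qquad\eps=\eta^2,\qquad K=1/\eta.
\]

\paragraph{Proof Outline.}
We first turn an interactive proof into the task of keeping a slowly moving point inside a given set. We then provide short certificates for the points of this set, and define counters that must hold such a certificate in every round. Finally, we show that the counters can be supervised by automata, even if a small fraction of the letters are inverses.

\subsection{Step 1: Slow Strategies}

By Shamir's theorem~\cite{Sha92}, with public coins and perfect completeness, we can compute a circuit $V(t_1,y_1,\dots,t_m,y_m)$ with the following property. A \emph{strategy} chooses each bit $y_i$ as a function of the bits $t_1,\dots,t_i$. For a positive input, some strategy is accepted for all $(t_i)$. For a negative input, every strategy is accepted for at most a fraction $1/100$ of them.

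For a map $Y$ from an interval to $\Z^m$, write $\Var(Y)=\sum_t\|Y(t+1)-Y(t)\|_1$.

\begin{lemma}\label{lem:game}
One can compute in polynomial time a number $Z$ and a circuit for a set $\mathcal A\subseteq[0,Z-1]^{m+1}$ such that the following hold.
\begin{enumerate}
\item[(i)] For a positive input, there is a $Z$-periodic map $Y\colon\Z\to\Z^m$ with $\|Y(t+1)-Y(t)\|_1\le m$ and $(t\bmod Z,Y(t))\in\mathcal A$ for all $t$.
\item[(ii)] For a negative input, every interval $J$, and every $Y\colon J\to\Z^m$, the number of $t\in J$ with $(t\bmod Z,Y(t))\in\mathcal A$ is at most $(|J|+2Z)/50+2^{-\lambda}\Var(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the least power of two with $b\ge\max(100m,2^{\lambda+1})$, and let $\beta=b^2$ and $Z=\beta^{m+1}$. Write $t\in[0,Z-1]$ in base $\beta$ with digits $d_1,\dots,d_{m+1}$, most significant first, and put $t_i=d_i\bmod2$.

For $i\in[1,m]$, an \emph{$i$-block} is an interval obtained by fixing $d_1,\dots,d_i$. Its length is $bD_i$, where $D_i=b\beta^{m-i}$. Call $t$ \emph{early} if it is among the first $D_i$ elements of its $i$-block for some $i$. At most $Z/100$ numbers are early.

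A point $(t,Y)\in[0,Z-1]^{m+1}$ belongs to $\mathcal A$ if $t$ is early, or if $Y_i=D_iy_i$ for bits $y_i$ such that $V(t_1,y_1,\dots,t_m,y_m)$ accepts. For (i), fix a winning strategy. At the beginning of each $i$-block, move $Y_i$ in unit steps to $D_iy_i(t_1,\dots,t_i)$.

For (ii), first let $J=[0,Z-1]$. An \emph{$i$-pair} is an interval obtained by fixing $d_1,\dots,d_i$ and $\lfloor d_{i+1}/2\rfloor$. Its length is $2D_i/b$. Call it \emph{unstable} if $Y_i$ takes both values $0$ and $D_i$ on it. All unstable pairs together cover at most $2\Var(Y)/b$ numbers.

Now fix $d_{m+1}$ and all $\lfloor d_i/2\rfloor$, so that only $t_1,\dots,t_m$ vary. The $i$-pair containing $t$ depends only on $t_1,\dots,t_i$. We thus obtain a strategy by letting $y_i=1$ if and only if $Y_i$ takes the value $D_i$ on this pair. This strategy is accepted whenever $(t,Y(t))\in\mathcal A$ and $t$ is neither early nor in an unstable pair. Altogether, at most $Z/50+2^{-\lambda}\Var(Y)$ numbers $t$ satisfy $(t,Y(t))\in\mathcal A$.

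For general $J$, extend $Y$ constantly at both ends to complete periods and add up these bounds.
\end{proof}

\subsection{Step 2: Certificates}

\begin{lemma}\label{lem:gadget}
One can compute in polynomial time an integer system $Ax=\mathbf c$ in variables $x\in\Z^s$, a linear map $z\colon\Z^s\to\Z^{m+1}$, and a unary number $n\ge m+2$ such that
\begin{enumerate}
\item[(i)] every point of $\mathcal A$ equals $z(x)$ for a solution with $\|x\|_1\le4n$, and
\item[(ii)] every solution with $\|x\|_1\le10n$ satisfies $z(x)\in\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The circuit for $\mathcal A$ gives linear equations in variables $v_1,\dots,v_k$, with $k\ge m+2$, and a linear map $z$ that sends their $0/1$-solutions onto $\mathcal A$. Add a $k\times k$ matrix $M$ of variables and the equations $M_{ii}=v_i$. If $M=vv^{\mathsf T}$, then all $v_i$ are bits.

Choose a prime $\pi\in[20k,40k]$. Let $S\subseteq[0,\pi-1]^k$ consist of the $\pi$ vectors $(1,r,\dots,r^{k-1})$ reduced modulo $\pi$. A nonzero integer vector is orthogonal to fewer than $k$ of them, as one sees by dividing it by the gcd of its entries and reducing modulo $\pi$. So if $M\ne vv^{\mathsf T}$, then
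\begin{equation}\label{eq:test}
f^{\mathsf T}Mf'\ne(f\cdot v)(f'\cdot v)
\end{equation}
for at least $(\pi-k)^2\ge0.9\pi^2$ pairs $(f,f')\in S^2$.

For each pair $(f,f')$, add new variables $e_{a,b}$ with $a,b\in[0,k\pi]$, and the equations
\[
\sum e_{a,b}=1,\quad\sum a\,e_{a,b}=f\cdot v,\quad\sum b\,e_{a,b}=f'\cdot v,\quad\sum ab\,e_{a,b}=f^{\mathsf T}Mf'.
\]
The norm $\|e\|_1$ is odd, and it cannot be $1$ if~\eqref{eq:test} holds. A solution with $M\ne vv^{\mathsf T}$ therefore has norm at least $2.8\pi^2$. On the other hand, every $0/1$-solution $v$ extends to a solution of norm at most $\pi^2+k^2+k$. The choice $n=\lceil0.26\pi^2\rceil$ satisfies both claims.
\end{proof}

\subsection{Step 3: The Counters}

Let $\Lambda=n/\gamma$ and $N=1000\Lambda Z$. The number $\Lambda$ is even and polynomial in $\lambda$, so we may assume $2^\lambda\ge400\Lambda$. We use counters $(i,t,Y,x)\in\Z\times\Z\times\Z^m\times\Z^s$. The alphabet $\Theta$ consists of
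\begin{itemize}
\item a \emph{tick} with label $l$ for each $l\in[0,2\Lambda-1]$, which increments $i$;
\item a \emph{carry}, which subtracts $2\Lambda$ from $i$ and increments $t$;
\item a letter that subtracts $Z$ from $t$; and
\item for each coordinate of $Y$ and $x$, two letters that increment and decrement it.
\end{itemize}
We also let $\tau$ increment $i$, whereas $\sigma$ and $\kappa$ leave the counters unchanged. Inverse letters have the opposite effect. The inverse of a tick is not called a tick.

Each tick activates two of the following four \emph{checks}.
\begin{center}
\begin{tabular}{clll}
\toprule
Check & Active if & Observed value & Expected value\\
\midrule
1 & $l<\Lambda$ & $(i,x)$ & $(l,0)$\\
2 & $l\ge\Lambda$ & $(i,z(x)-(t,Y))$ & $(l,0)$\\
3 & $l$ is even & $(i,Ax)$ & $(l,0)$ if $l<\Lambda$, else $(l,\mathbf c)$\\
4 & $l$ is odd & $(i,Ax)$ & $(l,0)$ if $l<\Lambda$, else $(l,\mathbf c)$\\
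\bottomrule
\end{tabular}
\end{center}
The \emph{discrepancy} of an active check is its observed value just before the tick minus its expected value.

\begin{lemma}\label{lem:honest}
For a positive input, there is a word over $\Theta$ of length at most $Z(2\Lambda+9n)$ that, from suitable initial counters, returns to these counters, activates each check $Z\Lambda$ times, and has only zero discrepancies.
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:game}(i). Round $t\in[0,Z-1]$ starts at $(0,t,Y(t),0)$. Apply the ticks $0,\dots,\Lambda-1$, and then move $x$ to a solution of norm at most $4n$ with $z(x)=(t,Y(t))$. Apply the remaining ticks and move $x$ back to zero. Finally, apply the carry, update $Y$, and subtract $Z$ from $t$ in the last round. Each round has at most $8n+m+2\le9n$ letters besides its ticks.
\end{proof}

The automata will only force the discrepancies to be nearly constant. The next lemma shows that this suffices. Fix an arbitrary value for each check, and call a tick \emph{regular} if both its discrepancies equal the fixed values.

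\begin{lemma}\label{lem:window}
Let the input be negative. If a word of length $N$ over $\Sigma^\pm$, read from any initial counters, has at most $N/1000$ irregular ticks, then more than $4.7\gamma N$ of its letters are not ticks.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $\hat t$ be the initial value of $t$ plus the net number of carries so far, so that $\hat t\equiv t\pmod Z$. The \emph{time} $i+2\Lambda\hat t$ increases by one at each tick and changes by at most one at every other letter. Call a tick a \emph{record} if its time exceeds that of all earlier ticks. The number of ticks that are not records is at most the number of decreases of the time. So there are at least $(1-9.4\gamma)N$ records.

By Check~4, all regular ticks with odd labels have times of the same parity. At most $N/2$ of them are records. Hence there are at least $0.498N$ regular records with even labels. From now on, we consider only these ticks.

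By Check~3, their time is $2\Lambda\hat t+l$ plus a constant. With $H=N/(2\Lambda)=500Z$, their values of $\hat t$ thus lie in an interval $J$ with $|J|\le H+1$. For each $\hat t$, there are at most $\Lambda/2$ of them with $l<\Lambda$ and at most $\Lambda/2$ with $l\ge\Lambda$. Let $J'$ be the set of values $\hat t$ for which both kinds occur. Then $(|J|+|J'|)\Lambda/2\ge0.498N$, which gives $|J'|\ge0.99H$.

For $\hat t\in J'$, choose one tick of each kind. Let $x_0$ be the value of $x$ at the first, and let $(t,Y,x_1)$ be the values at the second. By Check~1, $x_0$ does not depend on $\hat t$. Checks~3 and~2 give
\[
A(x_1-x_0)=\mathbf c,\qquad z(x_1-x_0)=(t,Y)+o,
\]
for a vector $o$ that does not depend on $\hat t$. The chosen pairs of ticks occur in the order of $\hat t$ and enclose disjoint factors of the word. In particular, $\hat t\mapsto Y$ extends to a map on $J$ of variation at most $N$.

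Apply Lemma~\ref{lem:game}(ii) after translating by $o$. It shows that $z(x_1-x_0)\in\mathcal A$ for at most
\[
(H+1+2Z)/50+2^{-\lambda}N\le0.03H
\]
values of $\hat t$. For all other values in $J'$, we have $\|x_1-x_0\|_1>10n$ by Lemma~\ref{lem:gadget}. Thus at least $0.96H\cdot10n=4.8\gamma N$ letters change $x$, a contradiction.
\end{proof}

\subsection{Step 4: The Automata}

Within a factor of length $N$, two discrepancies of the same check differ by a vector whose entries have polynomially many bits. Choose a base $B$ of polynomial bit length above the absolute values of all such entries. Then choose a polynomially bounded multiple $R$ of $16$ such that the fingerprint $[v]_B$ of any nonzero difference $v$ has fewer than $R/8$ prime divisors.

Let $n_0=1$, and choose distinct primes $r_1,\dots,r_R$ within a factor $1+\eta$ of each other. Assign $R/4$ automata to each check. Every letter changes the observed value of that check by a fixed vector $v$, and acts on $X_j=\Z_{r_j}$ by adding $[v]_B$. This agrees with the prescribed actions of $\tau$, $\sigma$, and $\kappa$.

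A tick that activates the check has reward $K$ and no penalty at the state that is the fingerprint of the expected value. At all other states, it has penalty $1$ and no reward. All other penalties and rewards of letters in $\Theta$ are zero.

Let $G$ and $g$ be obtained as in Section~\ref{sec:group}. The group induced on $X$ is abelian, so $G$ has derived length at most three. Put
\[
T=Q\,\bigl\lceil(1+3\eta)(1+4.5\gamma)\xi P/K\bigr\rceil.
\]
The rounding changes this number by a factor of at most $1+\eta$.

\begin{proposition}\label{pro:robust}
For a positive input, $\diam(G,\Sigma)\le T$. For a negative input, neither $g$ nor $g^{-1}$ is represented by a word over $\Sigma^\pm$ of length at most $(1+\eps)T$ with at most $\eps T$ inverse letters.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:honest} and Proposition~\ref{pro:upper}, with $\rho\ge K/(2+9\gamma)$.

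For the second, suppose that there is such a word, of length $L$, and take $E$ from Proposition~\ref{pro:lower}. A tick activates $R/2$ automata and rewards exactly one run in each of them. Let $T^*R/2$ be the number of these rewards that are collected at pairs in $E$. The letters $\kappa$ collect at most $RL$, and $W^-\le\eps TKR/2$. Therefore
\[
T^*\ge(1-3\eta)\frac{2U}{K}-4\eta T\ge(1-4.5\gamma-11\eta)T\ge(1-4.6\gamma)L.
\]
The word has at least $T^*$ ticks. So at most $4.6\gamma L$ letters are not ticks, and $L\ge T/2\ge1000N$.

We next show that each automaton mostly follows a single run. For every pair in $E$ at which some tick collects a reward, take the interval of the word from the first to the last such tick. The corresponding run has the same level at both ends. An inverse letter lowers the level by at most two. Hence the number of ticks in the interval that penalize this run is at most twice the number of inverse letters in the interval.

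For each automaton, keep a minimal subfamily of its intervals with the same union. Every letter lies in at most two of them. Say that the automaton \emph{misses} a tick that activates it if the tick lies in none of these intervals, or penalizes the run of one that contains it. The total number of misses is at most
\[
(L-T^*)R/2+4\eps TR\le3\gamma RL.
\]

Cut the word into $\lfloor L/N\rfloor\ge0.999L/N$ factors of length $N$ and a remainder. Less than $98\%$ of these factors have more than $4.7\gamma N$ letters that are not ticks. Less than $1\%$ contain more than $400\gamma RN$ misses. Since $|E|\le\eta L/N$, less than $1\%$ contain an endpoint of an interval. Fix a factor with none of these properties.

Every interval that meets this factor contains it. For each automaton, all ticks in the factor that activate it and are not missed therefore reward one and the same run. The fingerprints of their discrepancies are thus congruent modulo $r_j$.

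At most $6400\gamma N\le N/1000$ ticks of the factor are missed by $R/16$ or more automata. Take any two of the remaining ticks that activate the same check. Their fingerprints agree modulo more than $R/8$ primes, so their discrepancies are equal. With these common discrepancies as the fixed values, the factor contradicts Lemma~\ref{lem:window}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

All prime powers dividing $2T$ are polynomially bounded, so $\widehat G=G\times\Z_{2T}$ has a permutation representation of polynomial degree. It is generated by the symmetric set
\[
\Delta=\{(a,e):a\in\Sigma\cup\{1\},\ e\in\{0,1\}\}^\pm.
\]

For a positive input, every $g'\in G$ has a word of length exactly $T$ over $\Sigma\cup\{1\}$. By choosing second components, we obtain $(g',e)$ for every $e\in[0,T]$. The remaining elements are inverses of these. Thus $\diam(\widehat G,\Delta)\le T$.

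For a negative input, suppose that $(g,T)$ has a word over $\Delta$ of length at most $(1+\eps)T$. Its second components, taken in $\{-1,0,1\}$, sum to $T$ or $-T$. After inverting the word if necessary, at least $T$ letters have the form $(a,1)$. Projecting to $G$ and deleting identity letters gives a word excluded by Proposition~\ref{pro:robust}. Hence $\diam(\widehat G,\Delta)>(1+\eps)T$.\qed

\section{Larger Gaps Are in NP}\label{sec:np}

In this section, $G=\langle\Sigma\rangle$ is any finite group of order at least three. Let $h=\lceil\log_2|G|\rceil$ and $D=\diam(G,\Sigma^\pm)$. Words, lengths, and diameters may use inverses until Section~\ref{sec:final}.

Let $H\ge h$. An \emph{$H$-series} is a series $G=G_0>\dots>G_t=1$ of normal subgroups of $G$ such that, for each $i$, either $G_{i+1}=[G_i,G_i]$ or $G_i/G_{i+1}$ has diameter at most $H$ for every generating set. The main step is the following structure theorem.

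\begin{theorem}\label{thm:powers}
Suppose that $G$ has an $H$-series of length $t$. Let $L=4H^3(4H)^t+2$ and
\[
\mathcal T=\{u^e:\ell(u,\Sigma^\pm)\le L,\ e\in[0,D]\}.
\]
Then $\diam(G,\mathcal T)\le H^{O(t)}$.
\end{theorem}

\subsection{Short Generators and Affine Actions}

The first two lemmas are known~\cite{BSz84,EMST26}. We recall their short proofs.

\begin{lemma}\label{lem:cube}
Every $Y\subseteq G$ has a subset of size at most $h$ over which each element of $Y$ has length at most $2h$.
\end{lemma}

\begin{proof}
Choose a maximal sequence $y_1,\dots,y_k\in Y$ such that the set $C$ of products $y_1^{e_1}\cdots y_k^{e_k}$ with $e_i\in\{0,1\}$ has size $2^k$. Then $k\le h$. By maximality, $Cy$ meets $C$ for each $y\in Y$, so $Y\subseteq C^{-1}C$.
\end{proof}

\begin{lemma}\label{lem:gens}
Each $G_i$ is generated by elements of length at most $(4H)^i$.
\end{lemma}

\begin{proof}
Suppose that $G_i$ has generators of length at most $l$. If $G_{i+1}=[G_i,G_i]$, then $G_{i+1}$ is the normal closure of their commutators. The conjugates of these commutators by words of length at most $k$ generate a subgroup that grows strictly with $k$ until it is normal. So $k=h$ suffices, giving generators of length at most $4l+2h$. In the other case, Schreier's lemma gives generators of length at most $(2H+1)l$.
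\end{proof}

\begin{lemma}\label{lem:affine}
Let $G$ act orthogonally on a Euclidean space $V$ of dimension at most $h$, preserving a lattice of full rank. Let the free group on $\Sigma$ act on $V$ from the left by affine maps with these linear parts. If $|u^D\cdot0|\le\zeta$ for all words $u$ of length at most $L$, then some $v\in V$ satisfies $|s\cdot v-v|\le\zeta\sqrt h/D$ for all $s\in\Sigma$.
\end{lemma}

\begin{proof}
Decompose $V$ orthogonally into real irreducible representations. It suffices to achieve the bound $\zeta/D$ in each summand $W$. By hypothesis, a word of length at most $L$ with trivial linear part on $W$ translates $W$ by at most $\zeta/D$. This settles the case that $G$ acts trivially on $W$.

Otherwise, let $j$ be the last index for which the image $F$ of $G_j$ in $\mathrm{GL}(W)$ is nontrivial. We claim that $F$ has diameter at most $2H^3$ for every generating set. This is clear unless $G_{j+1}=[G_j,G_j]$, in which case $F$ is abelian. By Clifford's theorem, all characters of $F$ in $W\otimes\mathbb C$ then have the same order $m$, which is the exponent of $F$. A primitive $m$-th root of unity is an eigenvalue of an integer matrix of size at most $h$. So Euler's function of $m$ is at most $h$, and $m\le2h^2$. Since a minimal generating set of $F$ has at most $h$ elements, the claim follows.

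By Lemma~\ref{lem:gens}, each $f\in F$ is the linear part of a word $u_f$ of length at most $L/2-1$. The normal subgroup $F$ fixes no nonzero vector of $W$. Hence the average of the affine maps $u_f$ on $W$ is a constant map. Let $v$ be its value.

For $s\in\Sigma$, the words $su_f$ and $u_{sfs^{-1}}s$ have the same linear part. They therefore differ by a translation of length at most $\zeta/D$. Applying both to $0$ and averaging over $f$ gives $|s\cdot v-v|\le\zeta/D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}

Let $\Delta_i$ be the diameter of $G/G_i$ with respect to $\mathcal T$. We show that $\Delta_{i+1}+1\le H^{O(1)}(\Delta_i+1)$. By Lemma~\ref{lem:gens}, $\mathcal T$ contains generators of $G_i$. So $\Delta_{i+1}\le\Delta_i+H$ unless $G_{i+1}=[G_i,G_i]$, which we now assume.

We work in $\bar G=G/G_{i+1}$, with the abelian normal subgroup $A=G_i/G_{i+1}$. Let $Y\subseteq A$ consist of all conjugates of the elements of $A$ of $\mathcal T$-length at most $3\Delta_i+2$. This set generates $A$. Conjugation on $A$ factors through $G/G_i$, so its elements have $\mathcal T$-length at most $5\Delta_i+2$. Put $\omega=1/(8h)$.

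\medskip\noindent\textbf{Claim.} \emph{Every nontrivial character $\chi\colon A\to\R/\Z$ takes a value at distance more than $\omega$ from zero on $Y$.}

\medskip
The claim suffices, as follows. Take $y_1,\dots,y_k\in Y$ from Lemma~\ref{lem:cube}. Every nontrivial character has distance at least $1/(16h^2)$ from zero at some $y_j$. Choose independent uniform exponents $e_j\in[0,16h^2-1]$. By summing a geometric series, all nontrivial Fourier coefficients of the distribution of $\prod_jy_j^{e_j}$ have modulus at most $1/2$. By Fourier inversion, a product of $h$ independent copies takes every value in $A$ with positive probability. Hence $\Delta_{i+1}\le\Delta_i+16h^4(5\Delta_i+2)$.

To prove the claim, suppose that $\chi$ is a counterexample.

\paragraph{A Torus.}
Every conjugate $\psi$ of $\chi$ lifts on $Y$ to a real function $\tilde\psi$ with $|\tilde\psi|\le\omega$. Let $M$ be the additive group generated by these functions. Among any $h+1$ conjugates, two different subsets have the same sum. The corresponding signed sum of lifts is integer-valued and bounded by $(h+1)\omega<1$, so it vanishes. Thus $M$ is free abelian of rank at most $h$.

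The group $\bar G$ acts on $V=\Hom(M,\R)$ through $G/G_i$. It preserves the lattice $M^*=\Hom(M,\Z)$ and the norm $\|v\|=\max_\psi|v(\tilde\psi)|$. Nonzero vectors of $M^*$ have norm at least one.

Since $Y$ generates $A$, each element of $M$ reduces modulo $\Z$ to a character of $A$. This gives an equivariant homomorphism $\varphi\colon A\to V/M^*$ with $\varphi(a)(\tilde\chi)=\chi(a)$. For $y\in Y$, evaluation at $y$ is a lift of $\varphi(y)$ to $V$ of norm at most $\omega$.

\paragraph{An Action on the Torus.}
Choose representatives $[q]\in\bar G$ of $\mathcal T$-length at most $\Delta_i$ for all $q\in G/G_i$, with $[1]=1$. The element $[q][q'][qq']^{-1}$ lies in $Y$. Let $c(q,q')\in V$ be the above lift of its image under $\varphi$. Associativity gives
\[
c(q,q')+c(qq',x)=q\,c(q',x)+c(q,q'x)
\]
modulo $M^*$. Since $4\omega<1$, this identity holds in $V$.

Let $f(q)$ be the average of $c(q,x)$ over $x$. Then $\|f(q)\|\le\omega$ and $c(q,q')+f(qq')=qf(q')+f(q)$. Therefore
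\[
\beta(a[q])=\varphi(a)+f(q)\pmod{M^*}
\]
defines a map $\beta\colon\bar G\to V/M^*$ that extends $\varphi$ and satisfies $\beta(gg')=\beta(g)+g\beta(g')$. If $g$ has $\mathcal T$-length at most two, then $g=a[q]$ with $a\in Y$, so $\beta(g)$ has a lift of norm at most $2\omega$.

\paragraph{A Slow Point.}
Use these lifts as translation parts of the letters in $\Sigma$. This defines an affine action of the free group on $V$ in which $u\cdot0$ lifts $\beta(u)$ for every word $u$.

Let $u$ have length at most $L$. Every prefix of $u^D$ has $\mathcal T$-length at most two. By induction, each prefix maps $0$ to a vector of norm at most $2\omega$. Indeed, appending a letter gives a vector of norm at most $4\omega$, and this must be the lift of norm at most $2\omega$ because $6\omega<1$.

John's ellipsoid provides an invariant Euclidean norm with $\|v\|\le|v|\le\sqrt h\,\|v\|$. By Lemma~\ref{lem:affine}, some point of $V$ is moved by at most $2\omega h/D=1/(4D)$ by each letter.

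Every $a\in A$ has a word of length at most $D$, and this word acts as the translation by a lift of $\varphi(a)$. That lift has norm at most $1/4$. Hence all values of $\chi$ lie within $1/4$ of zero. But every nontrivial subgroup of $\R/\Z$ has an element at distance at least $1/3$ from zero. This proves the claim and the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:np}}\label{sec:final}

A \emph{straight-line program} computes a group element from given elements by multiplications and inversions. Its \emph{weight} is the length of the word obtained by expanding it. Value and weight can both be computed in polynomial time.

\begin{lemma}\label{lem:slp}
If $\ell(g,Y^\pm)\le k$ with $k\ge1$, then $g$ has a straight-line program over $Y$ of size polynomial in $h$ and $\log k$, and of weight at most $(2hk)^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cube} to the ball of radius $(2h)^j$ over $Y^\pm$ to obtain a set $Y_j$. Each element of the ball of radius $(2h)^{j+1}$ has length at most $4h^2$ over $Y_j^\pm$. Let $J\ge1$ be minimal with $(2h)^J\ge k$. Compute $Y_0,\dots,Y_{J-1}$ in turn, and then $g$. The weight is at most $(4h^2)^J\le(2hk)^2$.
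\end{proof}

Inverses are removed by the standard expansion argument for Cayley graphs; compare~\cite{BSg92}.

\begin{lemma}\label{lem:directed}
We have $D\le\diam(G,\Sigma)\le4hD$.
\end{lemma}

\begin{proof}
Let $S\subseteq G$ with $|S|\le|G|/2$. By averaging, $|Sg\setminus S|\ge|S|/2$ for some $g$. The function $g\mapsto|Sg\setminus S|$ is subadditive and invariant under inversion. So $|Ss\setminus S|\ge|S|/(2D)$ for some $s\in\Sigma$. Balls over $\Sigma$ therefore double in size every $2D$ steps until they contain more than half of $G$. The product of two such balls is $G$.
\end{proof}

\begin{lemma}\label{lem:series}
Every $G\le\Sym(d)$ has an $H$-series of length $O(\log^2d)$ with $H=\exp(O(\log^5d))$.
\end{lemma}

\begin{proof}
Call a direct product of nonabelian simple groups \emph{semisimple}. Every nonabelian simple group has order divisible by four, and $2^d\nmid d!$. So a semisimple section of $\Sym(d)$ has $k\le d/2$ factors.

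Each factor acts faithfully and transitively on at most $d$ points: take a minimal subgroup of $\Sym(d)$ mapping onto it, and the image of a proper point stabilizer. Its diameter is thus at most $H_0=\exp(O(\log^5d))$ by Helfgott and Seress~\cite{HS14}. By~\cite[Lem.~5.4]{BS92}, a product of $k$ nonabelian simple groups of worst-case diameter at most $H_0$ has diameter at most $20k^3H_0^2$. So one $H$ of the stated size works for all semisimple sections.

Factor out the solvable radical of $G$ and then the socle, which is semisimple. The kernel of the action on the factors of the socle is solvable modulo the socle, because outer automorphism groups of finite simple groups are solvable. The remaining quotient is a permutation group of degree at most $d/2$, and we repeat the procedure. A solvable group $S$ has derived length $O(1+\log\log|S|)$~\cite{Gla89}, which is $O(\log d)$ here. Altogether, $G$ has a normal series of length $O(\log^2d)$ with abelian or semisimple factors.

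Now pass alternately to the derived subgroup and to the smallest normal subgroup with semisimple quotient, starting from $G$. Normal subgroups of abelian or semisimple groups are of the same kind. So every two steps descend at least one term of the series just found. Deleting repetitions gives the required $H$-series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Suppose that $G$ has an $H$-series of length $t$. By Lemma~\ref{lem:slp} and repeated squaring, every element of $\mathcal T$ has a polynomial-size program over $\Sigma$ of weight at most $(2hL)^2D$. Apply Lemma~\ref{lem:slp} again, over $\mathcal T$, using Theorem~\ref{thm:powers}. Every element of $G$ then has a polynomial-size program over $\Sigma$ of weight at most $FD$, where $F=H^{O(t)}$.

In case (a), the derived series is an $h$-series, so we can take $F=d^{O(t)}$. In case (b), Lemma~\ref{lem:series} allows $F=\exp(O(\log^7d))$.

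On input $(\Sigma,k)$, compute the transversals of a stabilizer chain~\cite{Ser03}. Every element of $G$ is a product of at most $d$ of their members. For each member, guess a polynomial-size program and verify that it has the right value and weight at most $Fk$.

If $\diam(G,\Sigma)\le k$, then $D\le k$ and the guess can succeed. If it succeeds, then $D\le dFk$, and $\diam(G,\Sigma)\le4hdFk$ by Lemma~\ref{lem:directed}. Since $h=O(d\log d)$, this proves both statements.
\end{proof}

\section{Conclusion and Open Problems}

The diameter of a permutation group is \PSPACE-hard to approximate within a polynomial factor. Unless $\NP=\PSPACE$, this cannot be extended to all polynomial factors for bounded derived length, nor to all quasipolynomial factors in general. We made no attempt to optimize $c$ or $\eps$, and the exact exponent at which the complexity changes remains unknown.

Three further questions are left open. Is a polynomial factor in \NP\ for all permutation groups? Our argument loses such a factor at each term of a normal series. Does Theorem~\ref{thm:sym} hold for every constant factor? Finally, does either hardness result extend to metabelian groups?

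\end{document}
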